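# On multiple imputation by predictive mean matching with a diverging number of donors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictive mean matching is a standard way to create multiple imputations, but the validity of Rubin's rules for it has been left largely to simulation. We derive its limit law, with the number of donors fixed or diverging. Even under a correct linear model, Rubin's variance falls short by an explicit amount, and coverage can be arbitrarily close to zero. Building on He and Han's (2023) analysis of matching with a diverging number of matches, we prove that a diverging donor pool combined with the Bayesian bootstrap makes the rules valid. We also give a consistent correction for the standard algorithm.

## 1 Introduction

Let $X\in\mathbb R^k$ be a vector of covariates, $Y$ an outcome, and $R\in\{0,1\}$ the indicator that $Y$ is recorded. From $N$ independent copies of $(X,R,RY)$, we want a confidence interval for a parameter $\tau$, such as $E[Y]$ or a regression coefficient.

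Multiple imputation (Rubin, 1987) fills in the missing outcomes several times, analyzes each completed data set, and pools the results by Rubin's rules. For numerical outcomes, the default method of the software `mice` is predictive mean matching (PMM), which goes back to Rubin (1986) and Little (1988). PMM regresses $Y$ on $X$ and finds, for each nonrespondent, the $M$ respondents with the closest predicted values. It then copies the outcome of one of these donors.

Are Rubin's rules valid for PMM? If not, is there a version of PMM for which they are? We answer both questions for a single incomplete variable. Section 3 gives the precise statements.

**Theorem 1.1** (Main theorem, informal). *Under regularity conditions that include a correct homoscedastic linear model, the following hold.*

1. *Standard PMM is asymptotically normal for fixed or diverging $M$, and its variance exceeds Rubin's by an explicit $\Delta\ge0$. For a mean, $\Delta>0$ whenever $M$ is fixed, and $\Delta$ can be arbitrarily large for all $M$ (Theorem 3.1 and Section 4).*
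2. *If $M\to\infty$ and the respondents are reweighted by the Bayesian bootstrap, then $\Delta=0$. When the predicted mean achieves a sufficient dimension reduction, linearity and homoscedasticity can be dropped, and the efficiency bound is attained as the number of imputations grows (Theorem 3.2).*
3. *$\Delta$ can be estimated consistently from the record of which donors were used (Theorem 3.3).*

The source of $\Delta$ is simple. Standard PMM reflects the uncertainty of the linear fit. But it also copies the local average of the donors' residuals. That average is the same in every imputation, so the variance between imputations cannot detect it.

### 1.1 Related literature

Our starting point is He and Han (2023), who extend Abadie and Imbens (2016) to propensity score matching with diverging $M$; see also Lin, Ding and Han (2023). Their key observation concerns a scalar score whose parameter is frozen. The number of times a unit is matched, divided by $M$, is on average a density ratio times a normalized $2M$-spacing, and the spacing noise disappears as $M\to\infty$. We apply this idea to donors. The remedy in Theorem 3.2 is akin to Lin and Han's (2024) finding that diverging $M$ restores the bootstrap for covariate matching.

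For single imputation, Chen and Shao (2000) study nearest neighbor donors. Yang and Kim (2020) obtain a limit law for PMM with one donor, which is the closest earlier theorem we know. It does not cover posterior draws, random donors or Rubin's rules. The multiple imputation versions have mainly been compared by simulation (Morris, White and Royston, 2014; van Buuren, 2018, Section 3.4). Gaffert, Meinfelder and Bosch (2016) argue that they understate the variance. We know of no earlier limit law for them.

Parametric multiple imputation is treated by Meng (1994) and Robins and Wang (2000). Rubin and Schenker (1986) showed that a simple hot deck understates the variance and that resampling the donors repairs it; see also Schenker and Welsh (1988). Combining resampling with nearby donors is not our idea. Variants appear in Heitjan and Little (1991), Aerts et al. (2002), Siddique and Belin (2008), Long, Hsu and Li (2012), and Gaffert et al. (2016). Our contribution here is a proof that a PMM algorithm of this kind satisfies Rubin's rules.

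Technically, Abadie and Imbens (2016) and He and Han (2023) freeze the estimated parameter by rounding it. As Kormos, van der Pas and van der Vaart (2023) point out, this changes the estimator. We instead condition on the estimate, using the Fourier method for conditional limit theorems (Steck, 1957; Holst, 1981).

### 1.2 Notation and setup

Write
$$p(X):=P(R=1\mid X),\quad q:=P(R=0),\quad \Sigma:=E[RXX'],\quad \beta^*:=\Sigma^{-1}E[RXY],\quad T:=X'\beta^*.$$
For functions of $X$, put $\langle f,g\rangle:=E[Rfg]$, with norm $\|\cdot\|$. Let $\Pi f:=X'\Sigma^{-1}E[RXf]$ be the associated projection onto linear functions of $X$.

The analyst regresses $Y$ on $Z:=AX$, where $A$ is a fixed matrix of full row rank. The target is $\tau:=a'\gamma$, where $\gamma:=E[ZZ']^{-1}E[ZY]$ and $a\ne0$. The choice $Z=1$ gives the mean. Define
$$c:=a'E[ZZ']^{-1}Z,\qquad u:=c\,\frac{1-p}{p},\qquad v:=\frac{E[Ru\mid T]}{E[R\mid T]}.$$
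For the mean, $u$ is the odds of nonresponse given $X$, and $v=v(T)$ is the odds given $T$.

Sums over $j$ always run over respondents. The symbols $C,c_1,c_2$ denote positive constants, and limits of random quantities are in probability unless marked otherwise.

## 2 Predictive mean matching

Fix the number $L\ge2$ of imputations. Imputation $l$ is specified by coefficient vectors $b_l,\tilde b_l$ and positive multipliers $G_j^l$. The *pool* of a nonrespondent $i$ consists of the $M$ respondents whose scores $X_j'b_l$ are nearest to $X_i'\tilde b_l$. A donor $D_l(i)$ is drawn from the pool with probabilities proportional to $G_j^l$, independently over $i$ and $l$. We set $Y_i^l:=Y_{D_l(i)}$, and $Y_i^l:=Y_i$ for respondents.

**Standard PMM.** Here $G_j^l=1$, and $b_l=\hat\beta$ is the least squares estimate from the $N_1$ respondents. The $\tilde b_l$ are independent posterior draws from the normal linear model. That is, they are multivariate $t$ with $N_1-k$ degrees of freedom, center $\hat\beta$ and scale $\hat\sigma^2(\sum_jX_jX_j')^{-1}$, where $\hat\sigma^2$ is the residual mean square. This is known as type 1 matching. With $M=5$ it is the default of `mice`, apart from a numerical ridge penalty.

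**Bootstrap PMM.** Here the $G_j^l$ are independent standard exponentials (Rubin, 1981), and $b_l=\tilde b_l$ minimizes $\sum_jG_j^l(Y_j-X_j'b)^2$.

Let $\hat\gamma_l$ be the least squares estimate from the $l$th completed data set, and let $\hat\tau_l:=a'\hat\gamma_l$. With $\hat c_i:=a'(N^{-1}\sum_{i'}Z_{i'}Z_{i'}')^{-1}Z_i$, define
$$\bar\tau:=\frac1L\sum_l\hat\tau_l,\qquad \hat W:=\frac1{LN^2}\sum_{l,i}\hat c_i^2(Y_i^l-Z_i'\hat\gamma_l)^2,\qquad \hat B:=\frac1{L-1}\sum_l(\hat\tau_l-\bar\tau)^2.$$
Rubin's interval is centered at $\bar\tau$. It uses the variance $\hat W+(1+1/L)\hat B$ and a $t$ quantile with at least $L-1$ degrees of freedom.

Finally, record the use made of donor $j$ by
$$K_j^l[w]:=\sum_{i:R_i=0}w(X_i)\mathbf 1\{D_l(i)=j\},\qquad K_j^l:=K_j^l[c].$$

## 3 Theory

**Assumption 3.1.**

(i) $X$ is bounded, its first coordinate is one, and $E[XX']$ is nonsingular. Also $p(X)\ge p_0>0$ and $q>0$.

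(ii) The law of $Y$ given $(X,R)$ depends only on $T$. Its mean is $\mu(T)$ and its variance is $\sigma^2(T)$, where $\mu\in C^1(\mathbb R)$ and $\sigma^2\in C(\mathbb R)$. The conditional density and conditional fourth moment of $\varepsilon:=Y-\mu(T)$ are bounded by a constant.

**Assumption 3.2.** There is a neighborhood $\mathcal B$ of $\beta^*$ such that:

(i) $X'b$ has a density $f(t;b)$ that is Lipschitz on $\mathbb R\times\mathcal B$, and $\mathcal T:=\{t:f(t;\beta^*)>0\}$ is an interval;

(ii) for bounded continuous $w$ and $r\in\{0,1\}$, the measure $E[w(X)\mathbf 1\{R=r,\ X'b\in dt\}]$ has a density $f_{w,r}(t;b)$ that is continuous on $\mathbb R\times\mathcal B$.

**Assumption 3.3.** Either $M$ is fixed, or $M\to\infty$ and $M=O(N^\nu)$ for some $\nu<1/2$. Write $M_\infty:=\lim M$.

Assumption 3.1(ii) implies that the data are missing at random. Its density bound also keeps $\sigma^2(T)$ away from zero. Apart from the interval condition, Assumption 3.2 holds if $p$ is continuous and one covariate with a nonzero coefficient has a uniformly Lipschitz density on $\mathbb R$ given the others. The other covariates may be discrete.

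We consider two special cases:

- **(L)** $\mu(t)=t$, and $\sigma^2(t)=\sigma^2$ is constant.
- **(S)** $u=v$ almost surely.

Condition (S) always holds when there is a single covariate. It also holds for the mean when $p(X)$ is a function of $T$.

Put $W:=E[c^2(Y-Z'\gamma)^2]$ and $\kappa:=E[(1-R)c^2\sigma^2(T)]$. We say that a procedure *has limit* $(B,\Delta)$ if
$$\big(\sqrt N(\bar\tau-\tau),\,N\hat W,\,N\hat B\big)\xrightarrow{d}\Big(\mathcal N\big(0,\,W+(1+\tfrac1L)B+\Delta\big),\ W,\ \frac{B\chi^2_{L-1}}{L-1}\Big),$$
with independent components. Rubin's rules are derived from this law with $\Delta=0$. In general, as $N\to\infty$ and then $L\to\infty$, the coverage of the nominal $1-\alpha$ interval tends to
$$2\Phi\Big(z_{1-\alpha/2}\sqrt{\frac{W+B}{W+B+\Delta}}\Big)-1.\tag{3.1}$$

**Theorem 3.1.** *Under Assumptions 3.1–3.3 and (L), standard PMM has limit $(B,\Delta)$ with*
$$B=\kappa+\sigma^2\|\Pi u\|^2,\qquad \Delta=\sigma^2\|v-\Pi v\|^2+\frac{\sigma^2\|v\|^2}{2M_\infty}.$$

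So Rubin's variance is never conservative here. With fixed $M$, it is correct if and only if $v=0$, which never happens for the mean. With diverging $M$, it is correct if and only if $v$ is linear in $X$.

**Theorem 3.2.** *Under Assumptions 3.1–3.3 with $M\to\infty$, bootstrap PMM has limit $(B,0)$ in each of the following cases.*

(i) *Condition (L) holds. Then $B=\kappa+\sigma^2\|\Pi u\|^2+\sigma^2\|v-\Pi v\|^2$.*

(ii) *Condition (S) holds. Then $B=\kappa+E[Ru^2\sigma^2(T)]$, and*
$$W+B=E\big[c^2(\mu(T)-Z'\gamma)^2\big]+E\big[c^2\sigma^2(T)/p(X)\big].$$

The last expression is the efficiency bound for $\tau$ in the nonparametric missing at random model (Robins, Rotnitzky and Zhao, 1994). Some condition on $M$ is needed. With $M=1$ and a single covariate, all the imputations of bootstrap PMM coincide and $\hat B=0$.

Existing standard imputations can also be repaired. Compute $K_j^l$ with $\hat c_i$ in place of $c(X_i)$, and let $\tilde K_j^l$ be its residual from a least squares regression on $X_j$ among respondents. Define
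$$\hat\Delta:=\frac{\hat\sigma^2}{NL(L-1)}\sum_{l\ne l'}\sum_j\tilde K_j^l\tilde K_j^{l'}.$$

**Theorem 3.3.** *Under the conditions of Theorem 3.1, $\hat\Delta\to\Delta$ for every $L\ge2$. Hence replacing $\hat W$ by $\hat W+\hat\Delta/N$ removes the deficit.*

**Remark 3.1.** Two other versions are in use: type 0 takes $b_l=\tilde b_l=\hat\beta$, and type 2 uses the posterior draw for both. Assume (L) and $M\to\infty$, and put $s:=v+\Pi(u-v)$. The proof below gives $\Delta=\sigma^2\|s\|^2$ for type 0 and $\Delta=\sigma^2(\|s\|^2-\|\Pi(u-v)\|^2)$ for type 2. We do not treat these versions with fixed $M$, nor chained equations for several incomplete variables.

## 4 Examples

We evaluate Theorem 3.1 for the mean. All numbers come from the formulas and not from simulation.

*Example 1.* If $p$ is constant, then $u=v=q/(1-q)$, and
$$W+B=\operatorname{Var}(T)+\frac{\sigma^2}{1-q},\qquad \Delta=\frac{\sigma^2q^2}{2M_\infty(1-q)}.$$
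For $q=1/2$ and $M=5$, the deficit is at most $2.5\%$ of $W+B$. Simulations with data missing completely at random can therefore easily miss it.

*Example 2.* Let $X=(1,X_2)'$, where $X_2$ has density $(1-|x|)(1+6x^2)/2$ on $[-1,1]$. Let $p=1/(1+6X_2^2)$ and $Y=X_2+\varepsilon$, with $\varepsilon$ an independent standard normal variable. Then $q=1/2$, $u=v=6X_2^2$, $\|v\|^2=6/5$ and $\|\Pi v\|^2=1/2$. Hence $W+B=137/60$ and $\Delta=0.7+0.6/M_\infty$.

| Procedure | $\Delta$ | Limiting coverage (3.1) at nominal 95% |
|---|---|---|
| Standard, $M=1$ | 1.30 | 0.882 |
| Standard, $M=5$ | 0.82 | 0.907 |
| Standard, $M\to\infty$ | 0.70 | 0.914 |
| Bootstrap, $M\to\infty$ | 0 | 0.950 |

*Example 3.* Keep the law of $(X,Y)$ from Example 2. Let $p$ be continuous with values in $[\eta^2,1]$, equal to $\eta^2$ for $|X_2|\le\eta$ and to one for $|X_2|\ge2\eta$. As $\eta\downarrow0$, we have $q\to0$ and $\|\Pi v\|=\|\Pi u\|\to0$, so $W+B$ stays bounded. But
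$$\|v\|^2\ge P(|X_2|\le\eta)(1-\eta^2)^2/\eta^2\to\infty.$$
The coverage (3.1) of standard PMM therefore tends to zero, for every choice of $M$.

## 5 Main proofs

We work on the event, of probability tending to one, that $N_1>M+k$ and the sample Gram matrices are invertible. Write $\sigma_j^2:=\sigma^2(T_j)$.

### 5.1 Proof of Theorems 3.1 and 3.2

The proof rests on two results. The first describes the donor weights when the coefficients are frozen.

**Proposition 5.1.** *Let Assumptions 3.1–3.3 hold, and let $c$ be any linear function of $X$. Take $b_l=\beta^*+h_l/\sqrt N$ and $\tilde b_l=\beta^*+\tilde h_l/\sqrt N$ for fixed vectors $h_l,\tilde h_l$. Suppose that one of the following holds:*

- *(A) $M$ is fixed, $G\equiv1$, $h_1=\dots=h_L$, and $P(X'\tilde h_l=X'\tilde h_{l'})=0$ for $l\neq l'$;*
- *(B) $M\to\infty$, and the multipliers are all one or are independent standard exponentials.*

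*Put $e_j^l:=K_j^l-G_j^lv(T_j)$ and $G_j^0:=1$. Then:*

(a) $N^{-1}\sum_j\sigma_j^2e_j^le_j^{l'}\to\kappa\mathbf 1\{l=l'\}+E[Rv^2\sigma^2(T)]/(2M_\infty)$;

(b) $N^{-1}\sum_je_j^lG_j^{l'}w(X_j)\to0$ *for bounded measurable $w$ and $0\le l'\le L$*;

(c) $\max_jK_j^l[1]=o_P(\sqrt N)$;

(d) $\sum_{i:R_i=0}|X_{D_l(i)}'b_l-X_i'\tilde b_l|=o_P(\sqrt N)$.

Taking $c=1$ in (a) shows that $\sum_jK_j^l[1]^2\le CN$ with probability tending to one. The second result will let us unfreeze the coefficients.

**Lemma 5.1.** *Let $\varepsilon_1,\dots,\varepsilon_n$, with $n\le N$, be independent and centered, with variances $\sigma_j^2$ and uniformly bounded densities and fourth moments. Let $x_j\in\mathbb R^d$ and $w_j\in\mathbb R^L$ be deterministic arrays such that*
$$\sum_j|x_j|^4=O(N),\qquad \max_j|w_j|=o(\sqrt N),\qquad \frac1N\sum_j\sigma_j^2\binom{x_j}{w_j}\binom{x_j}{w_j}'\to\Xi,$$
*where the $x$-block of $\Xi$ is nonsingular. Put $(H^\circ,V):=N^{-1/2}\sum_j(x_j,w_j)\varepsilon_j$.*

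*Then for large $N$, $H^\circ$ has a continuous density $g_N$. For each $t$, the function $J_N(y;w):=g_N(y)E[e^{\mathrm it'V}\mid H^\circ=y]$ has a continuous version, which converges uniformly in $y$ to its counterpart $J(y)$ under $\mathcal N(0,\Xi)$.*

We apply the lemma to random arrays that satisfy its conditions in probability, by passing to almost surely convergent subsequences.

**Step 1: unfreezing.** Put $H_l:=\sqrt N(b_l-\beta^*)$, $\tilde H_l:=\sqrt N(\tilde b_l-\beta^*)$ and $\Sigma_l:=N^{-1}\sum_jG_j^lX_jX_j'$.

For standard PMM under (L), the conditional law of $\tilde H_l-H_l$ given the data converges in total variation to $\mathcal N(0,\sigma^2\Sigma^{-1})$, by Scheffé's lemma. By coupling, we may assume that $\tilde H_l=H_l+\zeta_l$, where the $\zeta_l$ are independent draws from this law, independent of the data. Put $H:=H_1$ and $x_j:=\Sigma_1^{-1}X_j$.

For bootstrap PMM, put $H:=(H_l)_{l\le L}$ and $x_j:=(G_j^l\Sigma_l^{-1}X_j)_{l\le L}$.

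Let $\mathcal G$ be generated by all $(X_i,R_i)$, the multipliers, the $\zeta_l$, and the uniform variables used to draw donors. Given $\mathcal G$, the errors $\varepsilon_j$ are independent and the donors are functions of $H$. In both cases $H=H^*+H^\circ$, where
$$H^*:=N^{-1/2}\sum_jx_j(\mu(T_j)-T_j),\qquad H^\circ:=N^{-1/2}\sum_jx_j\varepsilon_j.$$
The vector $H^*$ is $\mathcal G$-measurable and vanishes under (L). In general it is $O_P(1)$, because $E[RX(\mu(T)-T)]=0$.

The $x_j$ satisfy the conditions of Lemma 5.1; for the bootstrap, note that the matrix $(E[G^lG^{l'}])_{l,l'}=I+\mathbf 1\mathbf 1'$ is nonsingular. So $H$ is tight, and with probability tending to one its density given $\mathcal G$ is at most a constant $C_0$. For jointly measurable events $A_N(h)\in\mathcal G$, it follows that
$$P(A_N(H))\le P(|H|>r)+C_0\int_{|h|\le r}P(A_N(h))\,dh+o(1).\tag{5.1}$$

Since $X\neq0$, Fubini's theorem shows that the last condition in (A) holds for almost every $(\zeta_l)$. Proposition 5.1 thus applies when $H$ is frozen at any $h$. By (5.1) and bounded convergence, its conclusions also hold at the actual coefficients.

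**Step 2: expansion.** If nonrespondent $i$ has donor $j$, then
$$Y_j-\mu(T_i)=\varepsilon_j+\{\mu(X_j'b_l)-\mu(X_i'\tilde b_l)\}-\{\mu(X_j'b_l)-\mu(T_j)\}+\{\mu(X_i'\tilde b_l)-\mu(T_i)\}.$$
By (d), the first bracket sums over $i$ to $o_P(\sqrt N)$ in absolute value. The other two equal $\mu'(T_j)X_j'H_l/\sqrt N$ and $\mu'(T_i)X_i'\tilde H_l/\sqrt N$, up to errors that are uniformly $o_P(N^{-1/2})$. By (b) and the law of large numbers,
$$\frac1N\sum_jK_j^l\mu'(T_j)X_j\to E[Rv\mu'X],\qquad \frac1N\sum_{i:R_i=0}c(X_i)\mu'(T_i)X_i\to E[Ru\mu'X].$$

Put $\psi:=c\,(\mu(T)-Z'\gamma)$, which has mean zero, and $V_l:=N^{-1/2}\sum_j(c(X_j)+K_j^l)\varepsilon_j$. We obtain
$$\frac1{\sqrt N}\sum_ic(X_i)(Y_i^l-Z_i'\gamma)=\frac1{\sqrt N}\sum_i\psi(X_i)+V_l-H_l'E[Rv\mu'X]+\tilde H_l'E[Ru\mu'X]+o_P(1).\tag{5.2}$$

**Step 3: joint normality.** Let $w_j(h)$ be the vector $(c(X_j)+K_j^l)_{l\le L}$ computed with $H$ frozen at $h$. By (a)–(c), the arrays $(x_j,w_j(h))$ satisfy the conditions of Lemma 5.1, with a limit $\Xi$ that does not depend on $h$. Given $\mathcal G$, the array $w(h)$ takes only finitely many values. Therefore
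$$E[e^{\mathrm i\omega'H^\circ+\mathrm it'V}\mid\mathcal G]=\int e^{\mathrm i\omega'(h-H^*)}J_N(h-H^*;w(h))\,dh.$$

For each $h$, the lemma gives $J_N(h-H^*;w(h))-J(h-H^*)\to0$. Also $|J_N|\le g_N\le C_0$ with probability tending to one. So we may replace $J_N$ by $J$ on $\{|h|\le r\}$. By tightness of $H$ and $H^*$, the remaining parts of both integrals are small in probability when $r$ is large.

The conditional characteristic function thus converges to that of $\mathcal N(0,\Xi)$. Hence $(H^\circ,V)$ has this limit, and it is asymptotically independent of $N^{-1/2}\sum_i\psi(X_i)$ and of the $\zeta_l$.

In particular, (5.2) is $O_P(1)$, and the same holds with any coordinate of $Z$ in place of $c$. It follows that $\hat\gamma_l\to\gamma$ and that $\sqrt N(\hat\tau_l-\tau)$ equals (5.2) up to $o_P(1)$.

**Step 4: covariances.** Assume (L). For $f\in\{u,v\}$,
$$H_l'E[RfX]=N^{-1/2}\sum_jG_j^l(\Pi f)(X_j)\varepsilon_j+o_P(1).$$
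The total coefficient of $\varepsilon_j/\sqrt N$ in (5.2) is therefore $c(X_j)+G_j^ls(X_j)+e_j^l$, where
$$s=v+\Pi(u-v)=\Pi u+(v-\Pi v).$$
Standard PMM has the further term $\zeta_l'E[RuX]$, whose variance is $\sigma^2\|\Pi u\|^2$. By (a) and (b), the limiting covariance between imputations $l$ and $l'$ is
$$E\psi^2+\sigma^2\|c+s\|^2+\begin{cases}\sigma^2\|v\|^2/(2M_\infty)+\mathbf 1\{l=l'\}(\kappa+\sigma^2\|\Pi u\|^2)&\text{(standard)},\\[2pt] \mathbf 1\{l=l'\}(\kappa+\sigma^2\|s\|^2)&\text{(bootstrap)}.\end{cases}$$

Since $c$ is linear, $\sigma^2\langle c,s\rangle=\sigma^2\langle c,u\rangle=\kappa$. Also $W=E\psi^2+\sigma^2\|c\|^2+\kappa$. Hence
$$E\psi^2+\sigma^2\|c+s\|^2=W+\kappa+\sigma^2\|s\|^2,\qquad \|s\|^2=\|\Pi u\|^2+\|v-\Pi v\|^2.$$
The covariance thus equals $W+B+\Delta+B\mathbf 1\{l=l'\}$, with the stated values of $B$ and $\Delta$. For Remark 3.1, the term $\zeta_l'E[RuX]$ is absent in type 0 and becomes $\zeta_l'E[R(u-v)X]$ in type 2.

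Now consider bootstrap PMM under (S). The two terms in (5.2) that involve $H_l=\tilde H_l$ cancel, and the coefficient of $\varepsilon_j/\sqrt N$ is $c+G^lu+e^l$. Since $c+u=c/p$, the limiting covariance is
$$E\psi^2+E[c^2\sigma^2(T)/p]+\mathbf 1\{l=l'\}\big(\kappa+E[Ru^2\sigma^2(T)]\big).$$
The identity $1/p=1+(1-p)+(1-p)^2/p$ shows that this equals $W+B+B\mathbf 1\{l=l'\}$.

For a Gaussian vector with such a covariance, the sample mean and sample variance are independent and have the laws required in Section 3.

**Step 5: the variance within imputations.** For bounded $w$, and for $\xi_j$ equal to $\varepsilon_j$ or to $\varepsilon_j^2-\sigma_j^2$, we claim that
$$N^{-1}\sum_jK_j^l[w]\,\xi_j\to0.\tag{5.3}$$
Consider the terms with $j$ odd, and enlarge $\mathcal G$ by the corresponding errors. Lemma 5.1, applied to the even terms of $H^\circ$, shows that (5.1) still holds with another constant. For frozen $h$, the sum over odd $j$ tends to zero by Chebyshev's inequality, because $\sum_jK_j^l[1]^2=O_P(N)$. The even terms are treated in the same way. This proves (5.3).

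By (d), $N^{-1}\sum_{i:R_i=0}|T_{D_l(i)}-T_i|\to0$. So in averages we may replace $\mu(T_{D_l(i)})$ and $\sigma^2(T_{D_l(i)})$ by $\mu(T_i)$ and $\sigma^2(T_i)$. Expanding the square and using (5.3) gives
$$\frac1N\sum_ic(X_i)^2(Y_i^l-Z_i'\gamma)^2\to E\psi^2+E[c^2\sigma^2(T)]=W.$$
The same expansion gives $N^{-1}\sum_i(Y_i^l)^2=O_P(1)$, so $c$ and $\gamma$ may be replaced by their consistent estimates. Thus $N\hat W\to W$. ∎

### 5.2 Proof of Theorem 3.3

Using $\hat c_i$ changes $K_j^l$ by at most $o_P(1)K_j^l[1]$, uniformly in $j$, which is negligible. By (a), (b) and Step 1, for $l\ne l'$,
$$\frac1N\sum_jK_j^lK_j^{l'}\to\Big(1+\frac1{2M_\infty}\Big)\|v\|^2,\qquad \frac1N\sum_jK_j^lX_j\to E[RvX].$$
Passing to residuals subtracts $E[RvX]'\Sigma^{-1}E[RvX]=\|\Pi v\|^2$ from the first limit. Since $\hat\sigma^2\to\sigma^2$, the result follows. ∎

### 5.3 Proof of Proposition 5.1

Condition on the response indicators. Write $n:=N_1$ and $N_0:=N-n$, and assume $n/N\to1-q$. Let $\mathcal D$ be generated by the respondents' covariates and all the multipliers.

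Fix $l$ and suppress it for the moment. Label the respondents by their scores $t_1<\dots<t_n$, where $t_j=X_j'b$. Put $t_j=-\infty$ for $j<1$ and $t_j=\infty$ for $j>n$. Let $F$ be the distribution function of $X'b$ given $R=1$, and define
$$U_j:=F(t_j),\qquad S_j:=\frac{n(U_{j+M}-U_{j-M})}{2M}.$$
Also define, for any nonrespondent $i$,
$$P_j:=P(D(i)=j\mid\mathcal D),\qquad \lambda_j:=E[K_j\mid\mathcal D].$$
Let $\rho(t)$ be the distance from $t$ to the $M$th nearest $t_j$.

We use two lemmas. The first is a version of the spacing lemmas of Abadie and Imbens (2016) and He and Han (2023).

**Lemma 5.2.** *Each moment of $S_j$ is bounded uniformly in $j$ and $N$. If $M\to\infty$, then $N^{-1}\sum_jE(S_j-1)^2\to0$. If $M$ is fixed and $w$ is bounded and measurable, then*
$$\frac1N\sum_j(S_j-1)w(X_j)\to0,\qquad \frac1N\sum_j(S_j-1)^2w(X_j)\to\frac{E[Rw]}{2M}.$$

**Lemma 5.3.** *The following hold.*

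(i) $\sum_jP_j^2=O_P(1/N)$ *and* $\max_jNP_j=o_P(\sqrt N)$.

(ii) $N^{-1}\sum_j\{\lambda_j-G_jS_jv(T_j)\}^2\to0$.

(iii) $\sup_{t\in I}\rho(t)=O_P(M\log N/N)$ *for compact* $I\subset\mathcal T$, *and* $\sum_{i:R_i=0}\rho(X_i'\tilde b)=o_P(\sqrt N)$.

Part (d) of the proposition follows from (iii). Given $\mathcal D$, the count $K_j[1]$ is binomial with parameters $(N_0,P_j)$. By Chernoff's bound, it exceeds $2NP_j+2\log N$ with probability at most $N^{-2}$. So (c) follows from (i).

For (a) and (b), return to the original labels. Equip $\mathbb R^n$ with the inner product $[y,z]:=\sum_j\sigma_j^2y_jz_j$, which is uniformly equivalent to the Euclidean one. Put $Q^l:=K^l-\lambda^l$. By (ii),
$$e_j^l=G_j^lv(T_j)(S_j^l-1)+Q_j^l+\delta_j^l,\qquad \sum_j(\delta_j^l)^2=o_P(N).\tag{5.4}$$

Let $a_i^l\in\mathbb R^n$ have the entry $c(X_i)$ at position $D_l(i)$ and zeros elsewhere, and let $\bar a_i^l:=a_i^l-\lambda^l/N_0$. Then $Q^l=\sum_i\bar a_i^l$. Given $\mathcal D$, the collections $(\bar a_i^l)_{l\le L}$ are centered and independent across nonrespondents. For any $\mathcal D$-measurable $z$ with $|z|^2=O_P(N)$, it follows from (i) that
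$$E\big([Q^l,z]^2\mid\mathcal D\big)\le CN\max_jP_j^l\,|z|^2=o_P(N^2).\tag{5.5}$$

Next we evaluate $[Q^l,Q^{l'}]$. The sum of $[\bar a_i^l,\bar a_{i'}^{l'}]$ over $i\ne i'$ has conditional second moment at most $CN^2\sum_jP_j^lP_j^{l'}=O_P(N)$. In the terms with $i=i'$, the centering is negligible because $|\lambda^l|/N_0=O_P(N^{-1/2})$. Hence
$$\frac1N[Q^l,Q^{l'}]=\frac1N\sum_{i:R_i=0}c(X_i)^2\sigma^2_{D_l(i)}\mathbf 1\{D_l(i)=D_{l'}(i)\}+o_P(1).$$
For $l=l'$, this tends to $\kappa$ by (d) and the continuity of $\sigma^2$. For $l\ne l'$, it tends to zero, for the following reasons.

- In case (B), the conditional probability that the two donors agree is at most the largest multiplier in the pool divided by their sum. This ratio tends to zero, since the pool is independent of the multipliers.
- In case (A), the two scores of unit $i$ differ by $|X_i'(\tilde h_l-\tilde h_{l'})|/\sqrt N$, and the numerator is almost surely positive. By (iii), both pools have radius $O_P(\log N/N)$ when $T_i$ lies in a compact subset of $\mathcal T$. So the pools are disjoint for all but a vanishing fraction of the units.

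In case (B), the first term of (5.4) has squared norm $o_P(N)$ by Lemma 5.2. In case (A), $S_j^l$ does not depend on $l$, and Lemma 5.2 evaluates the contribution of that term. Combining these facts with (5.5) proves (a) and (b). ∎

## 6 Proofs of the lemmas in Section 5

**Proof of Lemma 5.1.** Let $\varphi_j$ be the characteristic function of $\varepsilon_j$. Plancherel's theorem gives $\int|\varphi_j|^2\le C$. We also have
$$|\varphi_j(y)|\le\exp\{-c_1\min(y^2,1)\}.\tag{6.1}$$
Indeed, $1-|\varphi_j(y)|^2=2E\sin^2(y\bar\varepsilon_j/2)$, where $\bar\varepsilon_j$ is the symmetrization of $\varepsilon_j$. This variable has a bounded density and lies in a fixed bounded interval with probability at least $1/2$. The points $z$ of that interval with $|\sin(yz/2)|\le\eta\min(|y|,1)$ have measure $O(\eta)$, uniformly in $y\neq0$. Choosing $\eta$ small gives (6.1).

Consider the joint characteristic function
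$$\Phi_N(\omega):=\prod_j\varphi_j\big((\omega'x_j+t'w_j)/\sqrt N\big).$$
By the Lindeberg theorem, it converges pointwise to its Gaussian counterpart. Once it is shown to be integrable, $J_N$ is its inverse Fourier transform. It therefore suffices to prove convergence in $L^1(d\omega)$.

By the Paley–Zygmund inequality, there is $c_2>0$ such that, for each unit vector $z$, at least $c_2N$ indices satisfy $|z'x_j|\ge c_2$. Combine this with (6.1) and the inequality
$$\min\{(y_1+y_2)^2,1\}\ge\tfrac12\min(y_1^2,1)-y_2^2.$$
After decreasing $c_1$, we get
$$|\Phi_N(\omega)|\le C\exp\{-c_1\min(|\omega|^2,N)\}.$$
This bound remains true, with another $C$, if any $2d$ factors are omitted. Dominated convergence now handles the region $|\omega|\le\sqrt N$.

For the remaining region, choose vectors $x_j$ successively, each with a component of length at least $c_2$ orthogonal to the earlier ones. Doing this twice produces two disjoint $d$-tuples whose determinants are at least $c_2^d$ in absolute value. By the Cauchy–Schwarz inequality and a linear change of variables, the product of the corresponding $2d$ factors has $L^1$ norm at most $CN^{d/2}$, whatever the $w_j$ are. Thus the integral over $|\omega|>\sqrt N$ is at most $CN^{d/2}e^{-c_1N}\to0$. ∎

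**Proof of Lemma 5.2.** The variables $U_1,\dots,U_n$ are uniform order statistics. So $U_{j+M}-U_{j-M}$ has a beta law with first parameter at most $2M$ and parameter sum $n+1$. This bounds the moments of $S_j$. For $M<j\le n-M$, it also gives $E(S_j-1)^2\le 1/(2M)+n^{-2}$, which proves the claim for $M\to\infty$.

Let $M$ be fixed. By the moment bounds and the Cauchy–Schwarz inequality, we may approximate $w$ in $L^2$ by bounded continuous functions. For the same reason, we may restrict $j/n$ to $[\eta,1-\eta]$ and let $\eta\downarrow0$ at the end.

Given the scores, the $X_j$ are independent. By Chebyshev's inequality, $w(X_j)$ may be replaced by its conditional mean $f_{w,1}(t_j;b)/f_{1,1}(t_j;b)$. By Assumption 3.2 and $\max_j|U_j-j/n|\to0$, this mean equals $\bar w(j/n)+o_P(1)$ uniformly. Here $\bar w$ is bounded and continuous on $(0,1)$, with $\int_0^1\bar w=E[w\mid R=1]$.

Finally, represent the spacings as independent standard exponentials divided by their sum (Pyke, 1965). Up to a common factor tending to one, the $S_j$ are averages of $2M$ consecutive exponentials. They form a $2M$-dependent sequence with mean one and variance $1/(2M)$. Both limits follow from Chebyshev's inequality. ∎

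**Proof of Lemma 5.3.** Let $\pi_j(t)$ be the probability, given $\mathcal D$, that a nonrespondent with score $t$ draws donor $j$. Apart from its endpoints, the set where $\pi_j>0$ is the interval
$$I_j:=\big((t_{j-M}+t_j)/2,\ (t_j+t_{j+M})/2\big).$$
Moreover,
$$P_j=\frac1q\int\pi_j(t)f_{1,0}(t;\tilde b)\,dt,\qquad \lambda_j=\frac{N_0}q\int\pi_j(t)f_{c,0}(t;\tilde b)\,dt.\tag{6.2}$$

On $I_j$ we have $|M\pi_j(t)-G_j|\le G_j\eta_j$, where $\eta_j$ is the maximum of $|M/\sum_{j'\in\mathcal J}G_{j'}-1|$ over the blocks $\mathcal J$ of $M$ consecutive indices that contain $j$. If $G\equiv1$, then $\eta_j=0$.

For exponential multipliers and $M\to\infty$, Kolmogorov's maximal inequality gives $\eta_j\to0$, uniformly in $j$ in probability. Each block contains the $\lfloor M/2\rfloor$ indices that start at $j$, or the $\lfloor M/2\rfloor$ indices that end at $j$. The inverse moments of the gamma distribution then bound each fixed moment of $\eta_j$ for large $M$. Hence $\max_jE\eta_j^r\to0$ for every $r$.

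*Part (i).* Let $\mathcal E:=\{t:f(t;\tilde b)>2f(t;b)\}$. By the Lipschitz property, $0<f(t;\tilde b)\le CN^{-1/2}$ on $\mathcal E$. So every $t\in\mathcal E$ lies within $CN^{-1/2}$ of $\mathcal T$ and satisfies $f(t;\beta^*)\le CN^{-1/2}$. The Lebesgue measure of $\mathcal E$ therefore tends to zero, and
$$\int_{\mathcal E}f(t;\tilde b)\,dt=o(N^{-1/2}).$$
Outside $\mathcal E$, we have $f_{1,0}(t;\tilde b)\le 2f_{1,1}(t;b)/p_0$. Since $I_j\subset[t_{j-M},t_{j+M}]$ and $\sum_j\pi_j=1$, formula (6.2) gives
$$NP_j\le CG_j(1+\eta_j)S_j+r_j,\qquad r_j\ge0,\qquad \sum_jr_j=o(\sqrt N).\tag{6.3}$$
The first term on the right has a bounded fourth moment. Part (i) follows.

*Part (ii).* Fix a compact interval $I\subset\mathcal T$. For large $N$, the density $f_{1,1}(\cdot;b)$ is bounded below on a neighborhood of $I$. The largest uniform spacing is $O_P(\log N/N)$. Consequently,
$$\max_{j:\,t_j\in I}(t_{j+M}-t_{j-M})=O_P(M\log N/N)=o_P(1),\tag{6.4}$$
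and the same argument proves the first claim in (iii).

By continuity of the densities, uniformly over $t_j\in I$,
$$|I_j|=\frac{(1-q)MS_j}{n\{f_{1,1}(t_j;\beta^*)+o_P(1)\}}.$$
The function $v=f_{c,0}(\cdot;\beta^*)/f_{1,1}(\cdot;\beta^*)$ is bounded and continuous on $\mathcal T$. Also $N_0(1-q)/(qn)\to1$ and $|t_j-T_j|\le CN^{-1/2}$. Substituting into (6.2) yields
$$|\lambda_j-G_jS_jv(T_j)|\le G_jS_j\{C\eta_j+o_P(1)(1+\eta_j)\},$$
uniformly over $t_j\in I$. These indices therefore contribute $o_P(1)$ to the average in (ii).

For the other indices, use $|\lambda_j|\le CNP_j$, (6.3) and the Cauchy–Schwarz inequality. Their contribution is at most $O_P(1)P(T\notin I)^{1/2}+o_P(1)$, where the $O_P(1)$ term does not depend on $I$. Letting $I$ increase to $\mathcal T$ proves (ii).

*Part (iii).* For this part, replace the infinite $t_j$ by the endpoints of a fixed bounded interval that contains all scores. On $[t_j,t_{j+1}]$ we have $\rho\le t_{j+M+1}-t_{j-M}$, and these bounds sum over $0\le j\le n$ to $O(M)$. Each such interval has $F$-probability at most the largest uniform spacing. Hence $\int\rho\,dF=O_P(M\log N/N)$. Since $f_{1,0}(\cdot;b)\le f_{1,1}(\cdot;b)/p_0$, Markov's inequality gives
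$$\sum_{i:R_i=0}\rho(X_i'b)=O_P(M\log N).$$

For nonrespondents with $T_i\in I$, apply the first claim in (iii) to a slightly larger interval. For the others, use the fact that $\rho$ is $1$-Lipschitz, so that $\rho(X_i'\tilde b)\le\rho(X_i'b)+CN^{-1/2}$. Altogether,
$$\sum_{i:R_i=0}\rho(X_i'\tilde b)\le O_P(M\log N)+C\sqrt N\{P(T\notin I)+o_P(1)\}.$$
Assumption 3.3 gives $M\log N=o(\sqrt N)$. Letting $I$ increase to $\mathcal T$ completes the proof. ∎
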